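\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\cV}{{\cal V}}\newcommand{\cS}{{\cal S}}\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}\newcommand{\cA}{{\cal A}}\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}\newcommand{\cO}{{\cal O}}
\begin{document}

\title{Semileptonic $B_c\to B^*,\,B_s^*$ decays beyond the heavy quark spin symmetry limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the corrections of first order in the charm quark velocity and in $\alpha_s$ to the heavy quark spin symmetry relations for $B_c\to B_q^{(*)}$ transitions ($q=d,s$). They contain no new nonperturbative function: the four form factors for a final vector meson follow in closed form from the two for a final pseudoscalar and from the quark masses. No model is used for the light quark. For a static $b$ quark and the valence component of the $B_c$, the underlying identities hold to all orders in the velocity. The relations explain the large symmetry violations found in the quark model. With lattice QCD input we obtain a $B_c\to B_s^*e\nu$ branching ratio of $1.8(4)\%$ and a forward--backward asymmetry of $0.21(4)$, where the symmetry limit gives $3.1\%$ and $0.07$. The errors are estimates of the omitted second order terms.
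\end{abstract}
\maketitle

\section{Introduction}

The $B_c$ meson, first seen by the CDF Collaboration~\cite{cdf}, decays mostly through its charm quark. Its largest semileptonic channel of this kind is expected to be $B_c\to B_s^*l\nu$. The HPQCD Collaboration has computed the form factors $f_+$ and $f_0$ for the pseudoscalar channels $B_c\to B_q$, $q=d,s$~\cite{hpqcd}. We know of no lattice calculation for $B_c\to B_q^*$.

The two channels are connected by heavy quark spin symmetry (HQSS). Jenkins {\it et al.}~\cite{jenkins} showed that in the heavy quark limit their six form factors depend on only two functions. Hern\'andez, Nieves and Verde-Velasco~\cite{hnv} evaluated all six in a nonrelativistic quark model. They recovered the symmetry for infinite masses, but for physical masses three quantities that should coincide differed by factors of four or five, and even in sign. They also pointed out that the corrections to the symmetry limit had not been derived. The best model independent prediction now available is that of Colangelo, De Fazio and Loparco~\cite{cdl}, who combined the lattice form factors with the uncorrected relations. Its quoted error, 3\% for the $B_s^*$ width, does not include symmetry breaking.

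In this paper we derive the first order corrections. The expansion of the current in the charm velocity $v$ brings in four new functions, and we show that all four can be eliminated. Two conditions come from the vector and axial Ward identities, and two from the fact that the $B_c$ is an $S$--wave state. The result is Eq.~(\ref{eq:main}) below, which gives the $B_c\to B_q^*$ amplitudes in terms of $f_+$ and $f_0$.

These decays have also been studied in relativistic quark models~\cite{ivanov,ebert}, and the pseudoscalar ones recently on the light front~\cite{choi}. In their sum rule analysis, Kiselev {\it et al.}~\cite{kiselev} added a recoil term to the HQSS relations near zero recoil by prescribing a velocity for the decaying quark. For $B_c\to\eta_c,\,J/\Psi$ the power corrections were classified in Ref.~\cite{cdlln}, where they involve additional unknown functions. For a heavy--light final meson the leading order form remains in use~\cite{dey}.

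Several ingredients of our derivation are known in other settings. Relations containing constituent masses were obtained by Stech and by Soares~\cite{stech} in a picture with free active quarks. Relations among the charges of a quark in an $s_{1/2}$ orbital are familiar from the bag model~\cite{bag} and from the $g$ factor of a bound electron~\cite{breit}. The use of the equations of motion to fix the $1/m_Q$ part of a heavy--light current follows Neubert's analysis of decay constants~\cite{neubert}. To our knowledge, the complete first order relations for $B_c\to B_q^{(*)}$ are new.

For the numerical results we use the lattice values in Table~\ref{tab:input}. We take $M\equiv m_{B_c}=6.2745$\,GeV, $\tau_{B_c}=0.510$\,ps, $\overline m_c(\overline m_c)=1.27$\,GeV and $\overline m_c/\overline m_s=11.8$~\cite{pdg}, together with $m_d=0$ and $\alpha_s(m_c)=0.38$. As in Ref.~\cite{hnv}, we set $|V_{cs}|=0.974$ and $|V_{cd}|=0.224$.

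\begin{table}[h]
\begin{tabular}{c|ccccc}
$q$&$m_{B_q}$ [GeV]&$m_{B_q^*}$ [GeV]&$f_+(0)=f_0(0)$&$f_0(q^2_{\rm max})$&$f_+(q^2_{\rm max})$\\ \hline
$s$&5.3669&5.4154&0.621(10)&0.817(11)&0.911(18)\\
$d$&5.2797&5.3247&0.555(16)&0.756(16)&0.910(28)
\end{tabular}
\caption{Meson masses~\cite{pdg} and $B_c\to B_q$ lattice form factors~\cite{hpqcd}.}
\label{tab:input}
\end{table}

Section~\ref{sect:states} describes the meson states and our assumptions. In Sect.~\ref{sect:ff} we derive the relations and check them. Sections~\ref{sect:width} and~\ref{sect:nonlep} apply them to semileptonic and nonleptonic decays, and Sect.~\ref{sect:summary} is a summary. Appendix~\ref{app:spin} isolates the part of the result that needs only spin symmetry and tests it against lattice data. Appendix~\ref{app:tensor} gives the tensor current.

\section{Meson states and quark fields}
\label{sect:states}

We consider $B_c^+=c\bar b$. The results for $B_c^-$ follow by charge conjugation. We keep the kinetic energy of the $\bar b$ and neglect the interactions of its spin. A meson state with nonrelativistic normalization is then
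\begin{equation}
|H,\vec P\,\rangle_{NR}=\sum_{s,s_b}C^H_{s\,s_b}\int d^3R\ e^{i\vec P\cdot\vec R}\
|\bar b;\vec R,s_b\rangle\otimes T(\vec R\,)\,|f,s;\vec P\,\rangle .
\label{eq:state}
\end{equation}
Here $|f,s;\vec P\,\rangle$, with $f=c,q$, is the state of all degrees of freedom other than the $\bar b$, referred to the position of the latter. We call it the cloud. $T(\vec R\,)$ translates it, and color indices are implicit. At $\vec P=0$ the cloud has spin--parity $\frac12^+$ and spin projection $s$. Nothing else will be needed about the cloud of the final meson.

The coefficients $C^H$ couple $s$ and $s_b$ to a singlet or a triplet. We choose phases so that the triplet with Cartesian polarization $j$ is $\sigma^j$ times the singlet, with $\vec\sigma$ acting on $s$.

Let the $B_c$ be at rest and let the final meson have momentum $-k\hat z$. Inserting Eq.~(\ref{eq:state}) in the matrix element of $\overline\Psi_q\Gamma\Psi_c(0)$ and putting $\vec x=-\vec R$, one finds a $2\times2$ matrix $J[\Gamma]$ in the cloud spin,
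\begin{equation}
\chi_{s'}^\dagger\,J[\Gamma]\,\chi_s=\int d^3x\ e^{-ikz}\,
\langle q,s';-k\hat z|\,\overline\Psi_q(\vec x\,)\,\Gamma\,\Psi_c(\vec x\,)\,|c,s;\vec0\,\rangle ,
\label{eq:J}
\end{equation}
where $\chi_s$ are Pauli spinors. If $J[\Gamma]=X+\vec Y\cdot\vec\sigma$, then $X$ is the amplitude for $B_c\to B_q$ and $Y^j$ is the one for $B_c\to B_q^*$ with polarization $j$.

We use the Dirac representation and write $\vec x=r\vec n$ and $\sigma_n=\vec\sigma\cdot\vec n$. We say that the $B_c$ has the {\it valence form} if
\begin{equation}
\Psi_c(\vec x\,)\,|c,s;\vec0\,\rangle=
\begin{pmatrix}\chi_s\,|G_{\vec x}\rangle\\ i\sigma_n\chi_s\,|F_{\vec x}\rangle\end{pmatrix},
\label{eq:valence}
\end{equation}
where the states $|G_{\vec x}\rangle$ and $|F_{\vec x}\rangle$ do not depend on $s$ and transform as scalar fields under rotations and parity. This is the case when the charm quark occupies an $s_{1/2}$ Dirac orbital and the gluon field is in the ground state for a static pair. The radial wave functions are arbitrary, and the charm quark may be relativistic.

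In QCD, Eq.~(\ref{eq:valence}) holds through first order in $v$. To show this we use the velocity scaling rules of nonrelativistic QCD (NRQCD)~\cite{nrqcd}, which are our dynamical assumption:
\begin{itemize}
\item[(a)] A spatial covariant derivative $\vec D$ acting on the charm field is of order $m_cv$. The spin dependent interactions are suppressed by $v^2$ relative to the leading ones.
\item[(b)] In Coulomb gauge the dominant Fock component of the $B_c$ is a $c\bar b$ pair in an $S$--wave. The amplitudes of the other components are suppressed by at least one power of $v$, and so is the gauge field in $\vec D$ relative to $\vec\nabla$.
\end{itemize}
We count $\alpha_s(m_c)$ as $\cO(v)$ and $\Lambda_{QCD}/m_c$ as $\cO(v^2)$. The neglected $\bar b$ spin effects are then at most $\cO(v^2)$. We also take $k$ to be at most of order $m_cv$. In the physical region $k<0.92$\,GeV, which is comparable to the internal momentum of the $B_c$.

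In terms of the two--component NRQCD field $h$ one has, at tree level,
\begin{equation}
\Psi_c=\begin{pmatrix}h\\ -\dfrac{i}{2m_c}\,\vec\sigma\cdot\vec D\,h\end{pmatrix}+\cO(v^2).
\label{eq:fw}
\end{equation}
By (a) the charm spin decouples up to $\cO(v^2)$, and the rest of the cloud has spin--parity $0^+$. Hence $h(\vec x\,)|c,s;\vec0\,\rangle=\chi_s|G_{\vec x}\rangle$ with $|G_{\vec x}\rangle$ a scalar. This includes every Fock component generated by the spin independent interactions.

For the lower component we split $\vec D=\vec n\,(\vec n\cdot\vec D)+\vec D_t$. The radial part has the form required in Eq.~(\ref{eq:valence}), with
\begin{equation}
|F_{\vec x}\rangle=-\frac{1}{2m_c}\,\vec n\cdot\vec D\,|G_{\vec x}\rangle .
\end{equation}
The dominant component of $|G_{\vec x}\rangle$ depends only on $r$, so its tangential gradient vanishes. By (b), $\vec D_t|G_{\vec x}\rangle$ is therefore of order $m_cv^2$, and it contributes to Eq.~(\ref{eq:fw}) only at $\cO(v^2)$. This establishes Eq.~(\ref{eq:valence}) to first order.

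\section{Semileptonic $B_c\to B_q,\,B_q^*$ form factors}
\label{sect:ff}

\subsection{Decomposition of the matrix elements}

Invariance under rotations about the $z$ axis, and under reflections in planes containing it, allows eight amplitudes for the scalar, pseudoscalar, vector and axial currents. With $j=1,2$,
\begin{align}
J[\gamma^0]&=\cV,& J[\gamma^3]&=-\cL,& J[\gamma^j]&=i\cM\,(\hat z\times\vec\sigma)^j,& J[I]&=\cS,\nonumber\\
J[\gamma^0\gamma_5]&=-\cL_A\sigma^3,& J[\gamma^3\gamma_5]&=\cA_L\sigma^3,&
J[\gamma^j\gamma_5]&=\cA_T\,\sigma^j,& J[\gamma_5]&=\cP\sigma^3 .
\label{eq:amps}
\end{align}
They are functions of $k$.

Let $M_P,E_P$ and $M_V,E_V$ be the mass and energy of the $B_q$ and the $B_q^*$. We define $\omega_{P,V}=M-E_{P,V}$ and $N_{P,V}=\sqrt{2M\,2E_{P,V}}$, so that $q^\mu=(\omega,0,0,k)$. The relativistically normalized $B_c\to B_q$ matrix element is $(p+p')^\mu f_++q^\mu f_-$, and $f_0=f_++q^2f_-/(M^2-M_P^2)$. Then
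\begin{equation}
\cV=\frac{(M+E_P)f_++\omega_Pf_-}{N_P},\qquad \cL=\frac{k\,(f_+-f_-)}{N_P}.
\label{eq:VL}
\end{equation}
The usual $B_c\to B_q^*$ form factors $V,A_0,A_1,A_2$ (see for instance Ref.~\cite{cdlln}) are given by
\begin{align}
N_V\cA_T&=(M+M_V)A_1,\qquad N_V\cM=\frac{2Mk}{M+M_V}\,V,\qquad
N_V(\omega_V\cL_A+k\cA_L)=2Mk\,A_0,\nonumber\\
N_V(\omega_V\cA_L+k\cL_A)&=\frac{1}{2M_V}\left[(M^2-M_V^2-q^2)(M+M_V)A_1-\frac{4M^2k^2}{M+M_V}A_2\right].
\label{eq:ffV}
\end{align}
The splitting $M_V-M_P$ is beyond our accuracy in the amplitudes. We compare the two channels at equal $k$ and keep physical masses in the kinematics.

\subsection{Relations for the valence form}

Let us first take the $\bar b$ to be static, so that the final cloud does not depend on $k$, and assume Eq.~(\ref{eq:valence}). Since $|G_{\vec x}\rangle$ and $|F_{\vec x}\rangle$ are scalars, their overlaps with $\Psi_q(\vec x\,)|q,s'\rangle$ are Dirac wave functions with spin--parity $\frac12^+$. The most general such functions are
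\begin{equation}
\langle G_{\vec x}|\Psi_q(\vec x\,)|q,s'\rangle=\begin{pmatrix}\rho_1\chi_{s'}\\ i\rho_2\,\sigma_n\chi_{s'}\end{pmatrix},\qquad
\langle F_{\vec x}|\Psi_q(\vec x\,)|q,s'\rangle=\begin{pmatrix}\rho_3\chi_{s'}\\ i\rho_4\,\sigma_n\chi_{s'}\end{pmatrix}.
\label{eq:rho}
\end{equation}
The $\rho_i$ depend only on $r$ and can be chosen real by time reversal. Equation~(\ref{eq:rho}) holds whatever gluons and light pairs the final meson contains.

Write $\gamma^0\Gamma$ in $2\times2$ blocks $\Gamma_{ab}$. The matrix element under the integral in Eq.~(\ref{eq:J}) is then
\begin{equation}
\rho_1\Gamma_{11}-i\rho_2\,\sigma_n\Gamma_{21}+i\rho_3\,\Gamma_{12}\sigma_n+\rho_4\,\sigma_n\Gamma_{22}\sigma_n .
\label{eq:blocks}
\end{equation}
We introduce the combinations
\begin{equation}
\rho_V=\rho_1+\rho_4,\qquad\rho_S=\rho_1-\rho_4,\qquad\rho_L=\rho_2-\rho_3,\qquad\rho_M=\rho_2+\rho_3 .
\label{eq:comb}
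\end{equation}
With $\vec\sigma\sigma_n=\vec n+i\,\vec n\times\vec\sigma$ and $\sigma_n\vec\sigma\sigma_n=2\vec n\sigma_n-\vec\sigma$, Eq.~(\ref{eq:blocks}) gives for the different choices of $\Gamma$
\begin{align}
\gamma^0&:\ \rho_V,& \vec\gamma&:\ -i\rho_L\,\vec n-\rho_M\,\vec n\times\vec\sigma,& I&:\ \rho_S,\nonumber\\
\gamma^0\gamma_5&:\ -i\rho_L\sigma_n,& \vec\gamma\gamma_5&:\ \rho_S\,\vec\sigma+(\rho_V-\rho_S)\,\vec n\,\sigma_n,& \gamma_5&:\ i\rho_M\sigma_n .
\label{eq:dens}
\end{align}
The spatial axial current is thus fixed, point by point, by the vector charge density and the scalar density.

For the Fourier transform we need the angular averages of $e^{-ikz}$ multiplied by $1$, $n_z$, $n_x^2$ and $n_z^2$. They are $j_0$, $-ij_1$, $j_1/(kr)$ and $j_0-2j_1/(kr)$, where $j_l=j_l(kr)$ are spherical Bessel functions. Terms odd in $n_x$ or $n_y$ vanish. With $\langle g\rangle=\int d^3x\,g$ we obtain
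\begin{gather}
\cV=\langle\rho_Vj_0\rangle,\qquad\cS=\langle\rho_Sj_0\rangle,\qquad
\cL=\cL_A=\langle\rho_Lj_1\rangle,\qquad\cM=\cP=\langle\rho_Mj_1\rangle,\nonumber\\
\cA_T=\cS+\cW,\qquad\cA_L=\cV-2\cW,\qquad
\cW\equiv\Big\langle(\rho_V-\rho_S)\frac{j_1}{kr}\Big\rangle .
\label{eq:ft}
\end{gather}

The function $\cW$ is not independent. Because $\int_0^kdp\,p^2j_0(pr)=k^3j_1(kr)/(kr)$,
\begin{equation}
\cW(k)=\frac1{k^3}\int_0^kdp\ p^2\,\big[\cV(p)-\cS(p)\big].
\label{eq:W}
\end{equation}
The integral runs only over momenta between zero and $k$, which all lie in the semileptonic region. We have found four linear relations,
\begin{equation}
\cA_T=\cS+\cW,\qquad\cA_L=\cV-2\cW,\qquad\cL_A=\cL,\qquad\cM=\cP .
\label{eq:rel}
\end{equation}
No expansion in $v$ was made in going from Eq.~(\ref{eq:valence}) to Eq.~(\ref{eq:rel}).

\subsection{Recoil of the $\bar b$ quark}

For finite $m_b$ the final cloud depends on $k$ at relative order $k/m_b$. This does not affect Eq.~(\ref{eq:rel}) at first order. Since the relations are linear, we can treat the upper and lower components of $\Psi_c$ separately.

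For the upper component we keep the exact moving cloud. Symmetry about the $z$ axis requires
\begin{equation}
\int d^3x\ e^{-ikz}\langle q,s';-k\hat z|\Psi_q^\dagger(\vec x\,)|G_{\vec x}\rangle
=\chi_{s'}^\dagger\,\big(a_1,\ -a_2\sigma^3\big),
\label{eq:a12}
\end{equation}
with two functions $a_{1,2}(k)$. The corresponding contributions are
\begin{equation}
\cV=\cS=\cA_T=\cA_L=a_1,\qquad\cL=\cL_A=\cM=\cP=a_2 .
\label{eq:lo}
\end{equation}
These are the HQSS relations of Ref.~\cite{jenkins}. They satisfy Eqs.~(\ref{eq:W}) and (\ref{eq:rel}) for any $a_1$ and $a_2$.

The contribution of the lower component is already $\cO(v)$. In it we may replace the moving cloud by the cloud at rest, with an error of order $vk/m_b$, which is at most $\cO(v^2)$. The previous subsection then applies to it. Thus Eq.~(\ref{eq:rel}) holds at finite $m_b$ up to $\cO(v^2)$.

\subsection{Radiative corrections and Ward identities}

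Hard gluons multiply each current by a matching coefficient. At one loop, in the $\overline{\rm MS}$ scheme at $\mu=m_c$ and with anticommuting $\gamma_5$, these are~\cite{matching}
\begin{equation}
C_I=C_{\gamma_5}=1+\frac{2\alpha_s}{3\pi},\qquad
C_{\gamma^0}=C_{\gamma^0\gamma_5}=1-\frac{2\alpha_s}{3\pi},\qquad
C_{\vec\gamma}=C_{\vec\gamma\gamma_5}=C_{\sigma^{\mu\nu}}=1-\frac{4\alpha_s}{3\pi}.
\label{eq:C}
\end{equation}
The QCD amplitudes divided by these factors obey Eq.~(\ref{eq:rel}). Radiative corrections to the derivative term in Eq.~(\ref{eq:fw}) are $\cO(\alpha_sv)$ and are dropped.

It is convenient to rescale the $\overline{\rm MS}$ amplitudes $\cS$ and $\cP$ by $C_{\gamma^0}/C_I$, which we do from now on, and to define
\begin{equation}
\eta=\frac{C_{\vec\gamma}}{C_{\gamma^0}}=1-\frac{2\alpha_s}{3\pi},\qquad
m_\pm=(\overline m_c\pm\overline m_q)\frac{C_I}{C_{\gamma^0}}
=(\overline m_c\pm\overline m_q)\Big(1+\frac{4\alpha_s}{3\pi}\Big).
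\end{equation}
The exact identities $i\partial_\mu(\overline\Psi_q\gamma^\mu\Psi_c)=(\overline m_c-\overline m_q)\overline\Psi_q\Psi_c$ and $i\partial_\mu(\overline\Psi_q\gamma^\mu\gamma_5\Psi_c)=-(\overline m_c+\overline m_q)\overline\Psi_q\gamma_5\Psi_c$ then read
\begin{equation}
\omega_P\cV+k\cL=m_-\cS,\qquad\omega_V\cL_A+k\cA_L=m_+\cP .
\label{eq:ward}
\end{equation}
Using them to eliminate $\cS$ and $\cP$ we arrive at our main result,
\begin{equation}
\boxed{\ \cA_T=\eta\,(\cS+\cW),\qquad\cA_L=\eta\,(\cV-2\cW),\qquad\cL_A=\frac{\cL}{\eta},\qquad
\cM=\frac{\eta}{m_+}\,(\omega_V\cL_A+k\cA_L).\ }
\label{eq:main}
\end{equation}
Here $\cV$ and $\cL$ are given by Eq.~(\ref{eq:VL}), $\cW$ by Eq.~(\ref{eq:W}), and
\begin{equation}
\cS=\frac{M^2-M_P^2}{m_-N_P}\,f_0 .
\end{equation}
Together with Eq.~(\ref{eq:ffV}), this determines $V$, $A_0$, $A_1$ and $A_2$ from $f_+$ and $f_0$. The corrections to each amplitude are $\cO(v^2)$ times $\cV$. Two simple consequences are
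\begin{equation}
\frac{\cA_T(0)}{\cV(0)}=\frac{\cA_L(0)}{\cV(0)}=\frac\eta3\left(1+2\,\frac{M-M_P}{m_-}\right),\qquad
V(q^2)=\eta\,\frac{M+M_V}{m_+}\,A_0(q^2),
\label{eq:zero}
\end{equation}
where the first refers to $k=0$. Our inputs give $\eta=0.92$. For $q=s$ they give $m_-=1.35$\,GeV and $m_+=1.60$\,GeV, and for $q=d$ they give $m_\pm=1.475$\,GeV.

\subsection{Heavy quark spin symmetry}
\label{sect:hqss}

We can now see why Eq.~(\ref{eq:lo}) is a poor approximation. The amplitude $a_2$ comes from the lower component of the light quark inside the small volume of the $B_c$, and it need not be larger than $\cO(v)$. The lower component of the charm quark enters $\cL$ and $\cM$ with opposite signs, as Eq.~(\ref{eq:comb}) shows. For $\eta=1$,
\begin{equation}
\cM-\cL=\frac{k}{m_+}\,\cA_L-\Big(1-\frac{\omega_V}{m_+}\Big)\cL ,
\end{equation}
and this difference can exceed $\cL$ itself.

The symmetry limit also requires $\cS=\cV$. At zero recoil, however, the Ward identity gives $\cS/\cV=(M-M_P)/m_-=0.67$ for both flavors. Equation~(\ref{eq:zero}) passes two thirds of this reduction on to the axial current, and $\cA_T/\cV$ becomes $0.72$.

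This second effect needs a qualification. If the binding energies in $m_--(M-M_P)$ are counted as $m_cv^2$, then $\cV-\cS$ is formally of second order, although it is numerically large. We keep it because Eq.~(\ref{eq:rel}) is exact for the valence form, so that no relativistic correction within that form can change it. The omitted second order terms come from departures from Eq.~(\ref{eq:valence}), from hard gluons, and from the $\bar b$ spin and recoil. We have not computed them.

Let us check the relations in three ways.

\subsubsection{Coulomb field}

Take two Dirac particles of masses $m_c$ and $m_q$ in the potential $-\kappa/r$, with $\eta=1$ and $m_\pm=m_c\pm m_q$. Put $\gamma=\sqrt{1-\kappa^2}$. The ground state for mass $m$ has energy $\gamma m$ and upper radial function proportional to $r^{\gamma-1}e^{-\kappa mr}$. The ratio of lower to upper radial functions is $\kappa/(1+\gamma)$. It follows that
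\begin{equation}
\rho_V\propto r^{2\gamma-2}e^{-\kappa m_+r},\qquad\rho_S=\gamma\rho_V,\qquad\rho_L=0,\qquad\rho_M=\kappa\rho_V .
\end{equation}
Since $\omega=\gamma m_-$, the first identity in Eq.~(\ref{eq:ward}) is satisfied. For $k\to0$, direct integration gives
\begin{equation}
\frac{\cM}{k}=\frac\kappa3\,\langle r\rho_V\rangle=\frac{1+2\gamma}{3m_+}\,\cV ,
\end{equation}
in exact agreement with Eq.~(\ref{eq:main}). For equal masses this is Breit's bound state $g$ factor~\cite{breit}. Here $\cL$ vanishes while $\cM$ does not, so the symmetry limit misses all of $\cM$, however weak the binding.

\subsubsection{Quark model}

At zero recoil the form factors of Ref.~\cite{hnv} are
\begin{equation}
-\Sigma_1^{(0^-)}=\cV,\quad-\Sigma_1^{(1^-)}=\cA_T,\quad-\overline\Sigma_2^{(0^-)}=\frac{\cL}{k},\quad
\overline\Sigma_2^{(1^-)}=\frac{\cL_A}{k}-\frac{\cA_T}{M_V},\quad\overline\Sigma_2^{\,\prime(1^-)}=\frac{\cM}{k}.
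\end{equation}
The last three are the quantities whose splitting was noted there. We insert the pseudoscalar form factors of that paper in Eq.~(\ref{eq:main}), with $\eta=1$, its $B_c$ mass, and the constituent masses of its AL1 potential, $m_c=1.836$, $m_s=0.577$ and $m_d=0.315$\,GeV~\cite{al1}.

Table~\ref{tab:model} compares the outcome with the vector form factors of the model. The change of sign of $\overline\Sigma_2^{(1^-)}$ comes from the kinematic term $\cA_T/M_V$. The enhancement of $\overline\Sigma_2^{\,\prime(1^-)}$ by a factor of four to five is reproduced within 5\%. Exact agreement is not expected, since the one--body current of the model need not satisfy Eq.~(\ref{eq:ward}).

\begin{table}[h]
\begin{tabular}{l|ccc|ccc}
&\multicolumn{3}{c|}{$B_c\to B_s^*$}&\multicolumn{3}{c}{$B_c\to B^*$}\\
&Infinite masses&Eq.~(\ref{eq:main})&Model&Infinite masses&Eq.~(\ref{eq:main})&Model\\ \hline
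$-\Sigma_1^{(1^-)}$&0.87&0.71&0.75&0.71&0.55&0.61\\
$\overline\Sigma_2^{(1^-)}$ [GeV$^{-1}$]&0.07&$-0.06$&$-0.08$&0.05&$-0.05$&$-0.07$\\
$\overline\Sigma_2^{\,\prime(1^-)}$ [GeV$^{-1}$]&0.07&0.32&0.31&0.05&0.28&0.28
\end{tabular}
\caption{Vector meson form factors at zero recoil. In each block the first two columns are predicted from the values of $F_\pm$ tabulated in Ref.~\cite{hnv}. The third follows from the vector form factors tabulated there.}
\label{tab:model}
\end{table}

\subsubsection{Lattice QCD for $\Lambda_c\to\Lambda$}

Two combinations of our relations need only the decoupling of the charm spin, and so they also apply to $\Lambda_c\to\Lambda$. There the neglected chromomagnetic interaction is a first order effect, so the comparison indicates how large the omitted terms can be. The details are in appendix~\ref{app:spin}. For the ratio of axial to vector amplitudes at zero recoil we predict $0.84$. The lattice value is $0.85(3)$~\cite{meinel}, while the symmetry limit gives $1$. The second combination holds to 10\%, or to 14\% if the whole difference is attributed to $\cM$.

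\section{Semileptonic decay widths}
\label{sect:width}

For a massless lepton, the helicity formula for the width~\cite{korner} and $|dq^2|=2Mk\,dk/E_V$ give $\Gamma=\Gamma_U+\Gamma_L$, with
\begin{gather}
\Gamma_J=\frac{G_F^2|V_{cq}|^2}{12\pi^3}\int_0^{(M^2-M_V^2)/2M}dk\ k^2\,h_J(k),\nonumber\\
h_U=2q^2(\cA_T^2+\cM^2),\qquad h_L=(\omega_V\cA_L+k\cL_A)^2,\qquad h_P=4q^2\cA_T\cM .
\end{gather}
The labels $U$, $L$ and $P$ denote the transverse, longitudinal and parity--odd parts. The forward--backward asymmetry of the charged lepton is $A_{FB}=3\Gamma_P/(4\Gamma)$. It is measured in the lepton pair frame with respect to the direction of the final meson, as in Ref.~\cite{hnv}. For a final pseudoscalar one replaces $M_V$ by $M_P$ and keeps only $h_L=(k\cV+\omega_P\cL)^2$.

\subsection{Results}

We interpolate $1/f_+$ and $1/f_0$ linearly in $q^2$ between the values in Table~\ref{tab:input}. We then represent $\cV$, $\cS$ and $\cL/k$ by quadratics in $k^2$, which pass through $k^2=0,\,0.35,\,0.70$\,GeV$^2$ for $q=s$ and through $k^2=0,\,0.4,\,0.8$\,GeV$^2$ for $q=d$. By Eq.~(\ref{eq:W}), the coefficient of $k^{2n}$ in $\cW$ is the one in $\cV-\cS$ divided by $2n+3$.

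The coefficients are given in Table~\ref{tab:poly}. The widths follow from them by Gaussian quadrature with two or three nodes, and can be checked by hand.

\begin{table}[h]
\begin{tabular}{l|rrr|rrr}
&\multicolumn{3}{c|}{$q=s$}&\multicolumn{3}{c}{$q=d$}\\
&$k^0$&$k^2$&$k^4$&$k^0$&$k^2$&$k^4$\\ \hline
$\cV$&0.819&$-0.464$&0.174&0.759&$-0.460$&0.173\\
$\cS$&0.551&$-0.243$&0.075&0.512&$-0.218$&0.063\\
$\cL/k$&0.182&$-0.156$&0.070&0.234&$-0.222$&0.099\\ \hline
$\cA_T$&0.589&$-0.264$&0.082&0.547&$-0.245$&0.073\\
$\cA_L$&0.589&$-0.346$&0.134&0.547&$-0.334$&0.130
\end{tabular}
\caption{Polynomial coefficients of the amplitudes, with $k$ in GeV.}
\label{tab:poly}
\end{table}

To test the interpolation we repeat the calculation of Ref.~\cite{cdl}, which used the full lattice parametrization, with the CKM elements of that paper. For the electron branching ratios into $B_s$ and $B^0$ we get $1.28\%$ and $0.084\%$, against $1.31(4)\%$ and $0.087(5)\%$. With the symmetry relations (\ref{eq:lo}) we get $3.1\%$ and $0.21\%$ for $B_s^*$ and $B^{*0}$, against $3.2(1)\%$ and $0.21(1)\%$.

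The main uncertainty comes from the omitted second order terms. We assign a common 10\% error to all $B_q^*$ amplitudes, and a further 20\% to $\cM$, which is itself of first order. These figures exceed the deviations seen in $\Lambda_c\to\Lambda$. They also cover a change of $0.1$\,GeV in $m_\pm$, which moves $\cA_T$ by about 4\% and $\cM$ by about 10\% at zero recoil. They are estimates, not bounds. The lattice errors are small in comparison.

\begin{table}[h]
\begin{tabular}{l|ccc|ccc}
&\multicolumn{3}{c|}{$B_c\to B_s^*e\nu$}&\multicolumn{3}{c}{$B_c\to B^{*0}e\nu$}\\
&This work&HQSS&\cite{hnv}&This work&HQSS&\cite{hnv}\\ \hline
$V(0)$&3.3(7)&1.2&2.29&3.2(7)&1.3&1.69\\
$V(q^2_{\rm max})$&4.7(1.1)&2.0&3.32&5.3(1.2)&2.5&2.98\\
$A_0(0)$&0.49(5)&0.64&0.51&0.45(4)&0.57&0.34\\
$A_0(q^2_{\rm max})$&0.71(7)&0.91&0.74&0.73(7)&0.90&0.60\\
$A_1(0)$&0.45(5)&0.60&0.55&0.40(4)&0.51&0.38\\
$A_1(q^2_{\rm max})$&0.59(6)&0.82&0.75&0.54(5)&0.76&0.61\\ \hline
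$\Gamma_U$&10.8&17.8&16.7&0.81&1.22&0.83\\
$\Gamma_L$&12.0&21.6&16.8&0.87&1.51&0.76\\
$\Gamma_P$&6.5&3.4&6.11&0.58&0.34&0.36\\
$\Gamma$&23(5)&39.5&33.5&1.7(3)&2.74&1.59\\ \hline
$\Gamma(B_q^*)/\Gamma(B_q)$&1.4(3)&2.4&2.2&1.5(3)&2.5&2.4\\
B.R. (\%)&1.8(4)&3.1&2.6&0.13(3)&0.21&0.12\\
$A_{FB}$&0.21(4)&0.07&0.14&0.26(5)&0.09&0.17
\end{tabular}
\caption{Form factors, widths in units of $10^{-15}$\,GeV, branching ratios and asymmetries. The HQSS columns use $\cA_T=\cA_L=\cV$ and $\cM=\cL_A=\cL$ with the same lattice input. The results of Ref.~\cite{hnv} have been converted to our form factor conventions and to the present lifetime.}
\label{tab:results}
\end{table}

Our predictions are in Table~\ref{tab:results}. The corrections reduce both widths by about 40\%, which is far outside the errors quoted for the symmetry limit. They at least double $V$, and they raise the asymmetries by a factor of about three. The ratio of vector to pseudoscalar widths does not depend on the CKM elements or on the $B_c$ production rate, and so offers a direct experimental test.

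\section{Nonleptonic $B_c\to B_s^{(*)}\pi$ decays}
\label{sect:nonlep}

If factorization is assumed, as in Ref.~\cite{hnv}, the Wilson coefficient and the pion decay constant cancel in the ratio
\begin{equation}
\frac{\Gamma(B_c\to B_s^*\pi)}{\Gamma(B_c\to B_s\pi)}
=\frac{k_V}{k_P}\left[\frac{2Mk_VA_0(m_\pi^2)}{(M^2-M_P^2)f_0(m_\pi^2)}\right]^2 .
\end{equation}
The decay momenta are $k_V=0.790$\,GeV and $k_P=0.832$\,GeV. With $A_0(m_\pi^2)=0.489$ and $f_0(m_\pi^2)=0.625$ we obtain $0.51(10)$. The symmetry limit gives $0.88$ and the quark model $0.66$~\cite{hnv}. Our error does not include corrections to factorization.

\section{Summary}
\label{sect:summary}

We have extended the HQSS relations for $B_c\to B_q^{(*)}$ to first order in the charm velocity and in $\alpha_s$, assuming the NRQCD scaling rules. The number of independent functions is still two. The lattice results for $f_+$ and $f_0$ therefore determine the vector channels one order beyond the accuracy of Ref.~\cite{cdl}, with no further hadronic input.

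The large violations found in Ref.~\cite{hnv} are not peculiar to the quark model. Apart from a kinematic term, they arise from the lower component of the charm field, whose contribution is fixed by the Ward identities. Including it lowers the semileptonic widths by about 40\% and roughly triples the forward--backward asymmetries.

The second order terms that lie outside the valence form have been estimated but not calculated. We have not treated the decays into charmonium, where the spectator recoil is large over most of the phase space. A lattice calculation of $A_1(q^2_{\rm max})$ and of $V/A_0$ for $B_c\to B_s^*$ would test Eq.~(\ref{eq:zero}) and measure the omitted terms.

\appendix
\section{Relations that follow from spin symmetry alone}
\label{app:spin}

Here we use rule (a) but not rule (b). The upper component of $\Psi_c$ gives Eq.~(\ref{eq:a12}). For the derivative term, the most general form allowed by symmetry about the $z$ axis is
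\begin{equation}
\frac{-i}{2m_c}\int d^3x\ e^{-ikz}\langle q,s';-k\hat z|\Psi_q^\dagger\,\vec D\,|G_{\vec x}\rangle
=\chi_{s'}^\dagger\,\big(e_1\hat z+ie_2\,\hat z\times\vec\sigma,\ \ e_3\,\hat z\,\sigma^3+e_4\,\vec\sigma_\perp\big),
\end{equation}
with $\vec\sigma_\perp=(\sigma^1,\sigma^2,0)$. The $e_i(k)$ are the four new functions mentioned in the Introduction. Contracting this row spinor with $\gamma^0\Gamma\,(0,\vec\sigma\chi_s)^T$ and adding Eq.~(\ref{eq:lo}), we find at tree level
\begin{align}
\cV&=a_1+e_3+2e_4,&\cS&=a_1-e_3-2e_4,&\cA_L&=a_1+e_3-2e_4,&\cA_T&=a_1-e_3,\nonumber\\
\cL&=a_2-e_1-2e_2,&\cL_A&=a_2-e_1+2e_2,&\cP&=a_2+e_1-2e_2,&\cM&=a_2+e_1 .
\end{align}
Two relations survive for arbitrary $e_i$. With the matching coefficients restored they are
\begin{equation}
\cA_L+2\cA_T=\eta\,(\cV+2\cS),\qquad\cL+2\cM=\eta\,(\cL_A+2\cP).
\label{eq:spinonly}
\end{equation}
Both agree with Eq.~(\ref{eq:main}). The first shows that the zero recoil ratio in Eq.~(\ref{eq:zero}) does not depend on rule (b). That rule adds the two conditions $e_2=0$ and $2e_4=\cW$.

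The same algebra applies to $\Lambda_c\to\Lambda$, because the light cloud of the $\Lambda_c$ has spin--parity $0^+$. Let $M_1=2.286$\,GeV and $M_2=1.116$\,GeV be the baryon masses. In terms of the helicity form factors of Ref.~\cite{meinel}, one has $\cV=f_0$ and $\cA_L=\cA_T=g_\perp$ for $k\to0$. In units of $k/(2M_2)$ the other amplitudes are
\begin{equation}
\cM=f_\perp,\quad\cP=\frac{M_1+M_2}{m_+}g_0,\quad
\cL=\frac{(M_1+M_2)f_+-2M_2f_0}{M_1-M_2},\quad\cL_A=\frac{(M_1+M_2)g_0-2M_2g_\perp}{M_1-M_2}.
\end{equation}
At zero recoil the nominal lattice fit gives $f_0=1.03(3)$, $f_+=1.17(4)$, $f_\perp=1.88(9)$, $g_\perp=0.88(3)$ and $g_0=1.10(5)$. We propagate these statistical errors without correlations.

The first relation in Eq.~(\ref{eq:spinonly}) predicts
\begin{equation}
\frac{g_\perp}{f_0}=\frac\eta3\Big(1+2\,\frac{M_1-M_2}{m_-}\Big)=0.84,
\end{equation}
and the lattice value is $0.85(3)$. The left and right sides of the second relation are $5.2(2)$ and $5.7(3)$.

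\section{Tensor current}
\label{app:tensor}

Equation~(\ref{eq:blocks}) gives the density $-\rho_Mn^j+i\rho_L(\vec n\times\vec\sigma)^j$ for $\Gamma=\sigma^{0j}$. For $\Gamma=\Sigma^j\equiv\frac12\epsilon^{jmn}\sigma^{mn}$ it gives $\rho_V\sigma^j-(\rho_V-\rho_S)n^j\sigma_n$. We take the Fourier transform as in Eq.~(\ref{eq:ft}) and use Eq.~(\ref{eq:C}). At $\mu=m_c$, and with $j=1,2$,
\begin{equation}
J[\sigma^{03}]=i\cM,\qquad J[\sigma^{0j}]=\cL\,(\hat z\times\vec\sigma)^j,\qquad
J[\Sigma^3]=\eta\,(\cS+2\cW)\,\sigma^3,\qquad J[\Sigma^j]=\eta\,(\cV-\cW)\,\sigma^j .
\end{equation}
The four tensor form factors needed beyond the Standard Model~\cite{cdl} are thus also fixed by $f_+$ and $f_0$, with the same accuracy as Eq.~(\ref{eq:main}).

\end{document}
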